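\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\newcommand{\md}{\mathrm{mod}\,}
\newcommand{\smod}{\underline{\mathrm{mod}}\,}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\FF}{\mathbb F}
\newcommand{\wt}{\widetilde}
\newcommand{\defn}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
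\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\arabic*)},itemsep=3pt,topsep=4pt}

\title{A reduction of the Auslander--Reiten conjecture\\ to symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Auslander--Reiten conjecture predicts that stably equivalent algebras have equally many non-projective simple modules, and Mart\'inez-Villa reduced it to self-injective algebras.
We prove that the conjecture for symmetric algebras implies the conjecture for all finite-dimensional algebras over algebraically closed fields of characteristic zero.
For self-injective algebras with a diagonalisable Nakayama automorphism, in any characteristic, it is enough to treat stable equivalences of Morita type between symmetric algebras over finite fields.
\end{abstract}

\section{Introduction}

For a finite-dimensional algebra $A$, let $n(A)$ be the number of isomorphism classes of non-projective simple $A$-modules.
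The Auslander--Reiten conjecture asserts that $n(A)=n(B)$ whenever $A$ and $B$ are stably equivalent~\cite[Conjecture~(5), p.~409]{ARS}.
It should not be confused with the conjecture of the same name on self-orthogonal modules.
It is known for representation-finite algebras~\cite{Mar85}, special biserial algebras~\cite{AZ} and quadratic monomial algebras~\cite{CX1}, among others.
The main general result is due to Mart\'inez-Villa~\cite{Mar90}, who reduced the conjecture to self-injective algebras.

Several finer results require symmetric algebras and stable equivalences of Morita type.
In that setting, Liu, Zhou and Zimmermann reformulated the conjecture in terms of centres and projective centres~\cite{LZZ12}.
Koenig, Liu and Zhou proved it in positive characteristic under the assumption that the trivial extensions $T(A)$ and $T(B)$ are also stably equivalent of Morita type~\cite[Corollary~8.2]{KLZ}.
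Since trivial extensions are always symmetric, they are also the obvious candidates for a reduction to the symmetric case.
However, they do not preserve stable equivalences of Morita type in general~\cite{LZZ17}.
Chen and Xing showed that they do for almost gentle algebras without semisimple summands, where such an equivalence forces the two algebras to be isomorphic~\cite{CX2}.

We obtain a reduction by using a different family of symmetric algebras.
Write $\FF_q(c)$ for the field of rational functions over the field with $q$ elements.

\begin{theorem}\label{thm:main}
Suppose that the Auslander--Reiten conjecture fails over an algebraically closed field of characteristic zero.
Then, for every sufficiently large prime $p$, there are a power $q$ of $p$ and stably equivalent symmetric $\FF_q(c)$-algebras $\wt A$ and $\wt B$ with $n(\wt A)\neq n(\wt B)$.
Their stable equivalence is induced by a bimodule which is projective on both sides.

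In particular, if the conjecture holds for symmetric algebras, then it holds for all finite-dimensional algebras over algebraically closed fields of characteristic zero.
\end{theorem}

In positive characteristic, we obtain the same reduction for self-injective algebras whose Nakayama permutations have order prime to the characteristic (Corollary~\ref{cor:positive}).
If one of two self-injective algebras has a diagonalisable Nakayama automorphism, then in every characteristic the problem reduces to stable equivalences of Morita type between symmetric algebras over finite fields (Corollary~\ref{cor:diagonal}).
These results are reductions only: we neither prove nor disprove the conjecture itself.

The idea is to adjoin a unit $t$ which induces the Nakayama automorphism by conjugation.
When that automorphism has finite order, the corresponding skew group algebra is known to be symmetric; see~\cite[Section~8]{VZ} and~\cite{GP}.
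There are four obstacles to using this fact.
An abstract stable equivalence has no evident extension to skew group algebras, and the Nakayama automorphism may have infinite order.
If its order $m$ is divisible by the characteristic, even an equivalence of Morita type need not extend.
Finally, the construction changes the number of simple modules.
We deal with the first obstacle by deformation theory and with the second by specialising to a finite field.
For the last two, we replace the relation $t^m=1$ by $t^m=c^e$ and let $e$ vary.

Section~\ref{sec:prelim} collects the facts on stable equivalences and deformations that we use.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and the two corollaries in Section~\ref{sec:consequences}.

\section{Preliminaries}\label{sec:prelim}

The letter $\Bbbk$ always denotes an algebraically closed field, while $F$ and $K$ denote arbitrary fields.
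Unless stated otherwise, algebras are finite-dimensional and modules are finite-dimensional left modules.
We write $D$ for the duality over the ground field and $\smod A$ for the stable module category.
If $A$ is self-injective, this category is triangulated with shift $[1]=\Omega^{-1}$, and $\Ext^1_A(X,Y)\cong\sHom_A(X,Y[1])$.
A simple projective module over a self-injective algebra belongs to a semisimple block.
Removing such blocks changes neither $\smod A$ nor $n(A)$.

\subsection{Stable equivalences and Nakayama automorphisms}

Two algebras $A$ and $B$ are \defn{stably equivalent} if there is a linear equivalence $\smod A\simeq\smod B$.
Bimodules ${}_AM_B$ and ${}_BN_A$, each projective on both sides, define a \defn{stable equivalence of Morita type} if $M\otimes_BN\cong A\oplus P$ and $N\otimes_AM\cong B\oplus Q$ for projective bimodules $P$ and $Q$.
In this case $M\otimes_B-$ induces a stable equivalence, and the same remains true after any extension of the ground field.

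\begin{theorem}[{\cite{Mar80,Mar90}}]\label{thm:MV}
If the Auslander--Reiten conjecture holds for all pairs of stably equivalent self-injective $\Bbbk$-algebras, then it holds for all pairs of stably equivalent $\Bbbk$-algebras.
\end{theorem}

A \defn{Frobenius form} on $A$ is a linear form $\lambda$ for which $(a,b)\mapsto\lambda(ab)$ is nondegenerate.
Every basic self-injective algebra has one.
Its \defn{Nakayama automorphism} $\alpha$ is defined by
\[
\lambda(ab)=\lambda(b\,\alpha(a))\qquad(a,b\in A).
\]
Taking $b=1$ gives $\lambda\alpha=\lambda$.
Replacing $\lambda$ by $a\mapsto\lambda(au)$, for a unit $u$, replaces $\alpha$ by $a\mapsto u\alpha(a)u^{-1}$.
The algebra $A$ is \defn{symmetric} if $\lambda$ can be chosen with $\alpha=1$.
If $A/\rad A\cong F^r$, then $\alpha$ permutes the $r$ factors.
This \defn{Nakayama permutation} is independent of $\lambda$, and we call its orbits the \defn{Nakayama orbits} of $A$.

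The following lemma is essentially due to Rickard~\cite[Theorem~3.2]{Ric} and to Dugas and Mart\'inez-Villa~\cite{DM}.
We include a proof of the form that we need.

\begin{lemma}\label{lem:morita}
Let $A$ and $B$ be self-injective algebras over a perfect field, without simple projective modules.
Let ${}_AM_B$ be projective on both sides, and suppose that $M\otimes_B-$ induces a stable equivalence.
\begin{enumerate}
\item The bimodules $M$ and $R=\Hom_A(M,A)$ define a stable equivalence of Morita type.
\item Suppose that $\alpha$ and $\beta$ are Nakayama automorphisms of Frobenius forms on $A$ and $B$, and that $M$ has no nonzero projective bimodule summand.
Then there is a linear automorphism $\theta$ of $M$ such that
\begin{equation}\label{eq:theta}
\theta(axb)=\alpha(a)\,\theta(x)\,\beta(b)\qquad(a\in A,\ x\in M,\ b\in B).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a test for projectivity.
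Let $Q$ be a $B$-$B$-bimodule which is projective on the right, and suppose that $Q\otimes_BS$ is projective for every simple module $S$.
Put $\bar B=B/\rad B$.
A projective bimodule resolution of $Q$ splits on the right, so
\[
\Tor_1^{B\otimes B^{\op}}(\bar B\otimes\bar B^{\op},Q)\cong\Tor_1^B(\bar B,Q\otimes_B\bar B)=0.
\]
Since the field is perfect, $\bar B\otimes\bar B^{\op}$ is the quotient of $B\otimes B^{\op}$ by its radical.
Hence $Q$ is a projective bimodule.

(1) The right and left adjoints of $M\otimes_B-$ are $R\otimes_A-$ and $L\otimes_A-$, where $L=\Hom_{B^{\op}}(M,B)$.
A right adjoint of an exact functor preserves injectives, and both algebras are self-injective, so $R$ and $L$ are projective on both sides.
Thus both adjunctions descend to the stable categories, where their units and counits are isomorphisms.

Consider the unit $\eta:B\to R\otimes_AM$.
For a simple module $S$, the map $\eta\otimes_BS$ is a stable isomorphism and $S$ is not projective.
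So this map is nonzero, hence injective, and its cokernel is projective.
It follows that $\eta$ is split injective as a map of right modules and that its cokernel $Q$ passes the test above.
Therefore $R\otimes_AM\cong B\oplus Q$ with $Q$ projective.
Dually, the counit $M\otimes_BR\to A$ is surjective and its kernel $P$ is a projective bimodule.
As $A\otimes A^{\op}$ is self-injective, we obtain $M\otimes_BR\cong A\oplus P$.

(2) The same argument for the unit $A\to M\otimes_BL$ gives $M\otimes_BL\cong A\oplus P'$ with $P'$ projective.
Hence
\[
R\oplus(R\otimes_AP')\cong R\otimes_AM\otimes_BL\cong L\oplus(Q\otimes_BL),
\]
where $R\otimes_AP'$ and $Q\otimes_BL$ are projective bimodules.
Composition with the Frobenius forms gives $R\cong D({}_{\alpha^{-1}}M)$ and $L\cong D(M_\beta)$, where the subscripts indicate twisted actions.
In particular, neither $R$ nor $L$ has a nonzero projective summand, and so $R\cong L$ by the Krull--Schmidt theorem.
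Thus there is a bimodule isomorphism $\theta:{}_{\alpha^{-1}}M\to M_\beta$, which is the required map.
\end{proof}

\subsection{Deformations of a family of modules}

Let $\mathbf a_r$ be the category of finite-dimensional $\Bbbk$-algebras $\Lambda$ equipped with homomorphisms $\Bbbk^r\to\Lambda\to\Bbbk^r$ whose composite is the identity and such that the second has nilpotent kernel.
Denote the corresponding simple $\Lambda$-modules by $S_1,\dots,S_r$.

Fix modules $X_1,\dots,X_r$ over a finite-dimensional $\Bbbk$-algebra $A$.
A \defn{deformation} of this family over $\Lambda\in\mathbf a_r$ is an $A$-$\Lambda$-bimodule $M$, projective on the right, together with isomorphisms $M\otimes_\Lambda S_i\cong X_i$.
The isomorphism classes of deformations form a functor $\Def:\mathbf a_r\to\mathrm{Sets}$.

\begin{theorem}[{\cite{Lau}, see also \cite{Eri}}]\label{thm:hull}
The functor $\Def$ has a hull.
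That is, there are a complete algebra $H=\varprojlim H_j$, with augmentation ideal $I$ and $H_j=H/I^j\in\mathbf a_r$, and compatible deformations $M_j$ over $H_j$, such that the induced transformation $\Hom(H,-)\to\Def$ has the following properties.
\begin{enumerate}
\item It is bijective on algebras with radical square zero.
\item For every surjection $\Lambda'\to\Lambda$ in $\mathbf a_r$, the map
\[
\Hom(H,\Lambda')\longrightarrow\Hom(H,\Lambda)\times_{\Def(\Lambda)}\Def(\Lambda')
\]
is surjective.
\end{enumerate}
\end{theorem}

Let $\mathcal H$ be the category of finite-dimensional $H$-modules annihilated by a power of $I$.
Setting $\Phi(Y)=M_j\otimes_{H_j}Y$ for large $j$ defines an exact functor $\Phi:\mathcal H\to\md A$ with $\Phi(S_i)\cong X_i$.
Applied to the algebras in $\mathbf a_r$ with one-dimensional radical, property~(1) says that $\Phi$ induces bijections
\begin{equation}\label{eq:tangent}
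\Ext^1_{\mathcal H}(S_i,S_l)\xrightarrow{\ \sim\ }\Ext^1_A(X_i,X_l)\qquad(1\leq i,l\leq r).
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Replacing a stable equivalence by a bimodule}

The first lemma says that the images of the simple modules form a simple-minded system.
It is a case of a theorem of Koenig and Liu~\cite[Theorem~3.2]{KL}, and has a short direct proof.

\begin{lemma}\label{lem:sms}
Let $A$ and $B$ be self-injective $\Bbbk$-algebras, let $\Psi:\smod B\to\smod A$ be a stable equivalence, and let $X_1,\dots,X_r$ be the images of the non-projective simple $B$-modules.
Then
\begin{enumerate}
\item $\sHom_A(X_i,X_i)=\Bbbk$, and $\sHom_A(X_i,X_l)=0$ for $i\neq l$;
\item the smallest class $\mathcal C$ of objects of $\smod A$ which contains $0,X_1,\dots,X_r$ and is closed under isomorphisms and extensions consists of all objects.
\end{enumerate}
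\end{lemma}

\begin{proof}
The first assertion follows from Schur's lemma.
For the second, we show that $\Psi(Y)\in\mathcal C$ by induction on the length of the $B$-module $Y$.
We may assume that $Y$ is indecomposable and non-projective.
Choose a surjection $g:Y\to S$ onto a simple module, with kernel $Y'$.
Then $g$ is nonzero in $\smod B$, since otherwise $Y$ would map onto the projective cover of $S$.

In the triangle
\[
S[-1]\xrightarrow{\ u\ }Y'\xrightarrow{\ f\ }Y\xrightarrow{\ g\ }S,
\]
the map $u$ is not a split monomorphism because $g\neq0$.
Its source is indecomposable, so $u$ lies in the radical of $\smod B$.
If $fw=f$, then $1-w$ factors through $u$, and hence $w$ is invertible.
Thus $f$ is a right minimal weak kernel of $g$.

The same argument applies to a triangle $V\to\Psi(Y)\to\Psi(S)\to V[1]$ on the nonzero map $\Psi(g)$.
Right minimal weak kernels are unique up to isomorphism and are preserved by equivalences.
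Therefore $V\cong\Psi(Y')$, which lies in $\mathcal C$ by induction, and so $\Psi(Y)\in\mathcal C$.
\end{proof}

Recovering an algebra from such a family of objects is the subject of~\cite{RR}, and is close to the simple-image problem of~\cite{CKL}.
To our recollection, an $A_\infty$ version was announced by Keller and Rouquier; see~\cite{Rou}.
We claim no priority for the next proposition.
Its proof uses Laudal's idea of describing iterated extensions by means of the hull~\cite{Lau}.

\begin{proposition}\label{prop:bimodule}
Let $A$ and $B$ be stably equivalent self-injective $\Bbbk$-algebras.
There are a basic self-injective algebra $H$ without simple projective modules and a bimodule ${}_AM_H$ such that
\begin{enumerate}
\item $n(H)=n(B)$;
\item $M$ is projective on both sides and has no nonzero projective bimodule summand;
\item $M\otimes_H-$ induces a stable equivalence.
\end{enumerate}
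\end{proposition}

\begin{proof}
Represent the objects $X_1,\dots,X_r$ of Lemma~\ref{lem:sms} by modules without projective summands, so that $r=n(B)$.
Let $H$ and $\Phi:\mathcal H\to\md A$ be given by Theorem~\ref{thm:hull}.

\smallskip
\noindent\underline{Step 1.}\quad
\emph{For all $Y,Z\in\mathcal H$, the map $\Hom_{\mathcal H}(Y,Z)\to\sHom_A(\Phi Y,\Phi Z)$ is surjective and the map $\Ext^1_{\mathcal H}(Y,Z)\to\Ext^1_A(\Phi Y,\Phi Z)$ is injective.}

For simple $Y$ and $Z$, this follows from Lemma~\ref{lem:sms}(1) and~\eqref{eq:tangent}.
An exact sequence $0\to Y'\to Y\to Y''\to0$ gives an exact sequence
\[
\Hom(Y'',Z)\to\Hom(Y,Z)\to\Hom(Y',Z)\to\Ext^1(Y'',Z)\to\Ext^1(Y,Z)\to\Ext^1(Y',Z).
\]
The functor $\Phi$ maps it to the corresponding sequence of stable Hom groups and Ext groups over $A$, which is exact as $A$ is self-injective.
By the two four lemmas, the assertions for $Y'$ and $Y''$ imply those for $Y$.
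The same applies in the second variable, and the claim follows by induction on lengths.

\smallskip
\noindent\underline{Step 2.}\quad
\emph{For every exact sequence $0\to\Phi Z\to E\to\Phi Y\to0$ of $A$-modules, there is an exact sequence $0\to Z\to W\to Y\to0$ in $\mathcal H$ with $\Phi W\cong E$.}

Choose $j$ such that $I^j$ annihilates $Y$ and $Z$.
Put $\Lambda=H_j$, $U=\Hom_\Bbbk(Y,Z)$ and $\Lambda'=\Lambda\ltimes U\in\mathbf a_r$.
Make $W=Z\oplus Y$ a $\Lambda'$-module by
\[
(h,u)(z,y)=(hz+u(y),\,hy).
\]
The given extension is represented by a derivation $d$ from $A$ to the bimodule
\[
\Hom_\Bbbk(\Phi Y,\Phi Z)\cong\Hom_{\Lambda^{\op}}(M_j,M_j\otimes_\Lambda U).
\]
On the projective right $\Lambda'$-module $M'=M_j\otimes_\Lambda\Lambda'=M_j\oplus(M_j\otimes_\Lambda U)$, define an action of $A$ by
\[
a(x,v)=(ax,\,av+d(a)(x)).
\]
Since $d$ is a derivation and $U^2=0$, this makes $M'$ a deformation over $\Lambda'$ lifting $M_j$.
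By construction, $M'\otimes_{\Lambda'}W\cong E$.
By Theorem~\ref{thm:hull}(2), the deformation $M'$ is induced by a morphism $H\to\Lambda'$ lifting $H\to\Lambda$.
Restricting $W$ along this morphism proves the claim.

\smallskip
\noindent\underline{Step 3.}\quad
By Step~2 and Lemma~\ref{lem:sms}(2), every object of $\smod A$ is isomorphic to some $\Phi Y$.
Choose $Y_i$ with $\Phi Y_i\cong X_i[1]$ in $\smod A$.
This isomorphism defines an extension of $\Phi Y_i$ by $X_i$ with projective middle term.
So Step~2 gives an object $W_i\in\mathcal H$ containing $S_i$ such that $\Phi W_i$ is projective.
By Step~1, $W_i$ is both injective and projective in $\mathcal H$.

Every object of $\mathcal H$ therefore embeds into a direct sum of copies of the $W_i$.
Hence a single power of $I$ annihilates all objects of $\mathcal H$, including all $H_j$.
Thus $H$ is finite-dimensional and $\mathcal H=\md H$.
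The module $\bigoplus_iW_i$ is an injective cogenerator and is projective, so $H$ is self-injective.
Its projective modules are direct summands of sums of the $W_i$, so $M=\Phi(H)$ is projective over $A$.
It is projective over $H$ by construction.

The functor $\Phi=M\otimes_H-$ now induces a triangle functor $\smod H\to\smod A$.
This functor is dense, and it is full by Step~1.
It is faithful because it is injective on $\Ext^1$ and $\sHom_H(Y,Z)\cong\Ext^1_H(Y,\Omega Z)$.
Finally, each $M\otimes_HS_i\cong X_i$ is nonzero and has no projective summand.
Hence no $S_i$ is projective, $n(H)=r$, and $M$ has no nonzero projective bimodule summand.
\end{proof}

\subsection{Specialisation to a finite field}

\begin{definition}\label{def:datum}
A \defn{Nakayama datum} $(A,B,M;\alpha,\beta,\theta)$ over a field $F$ consists of
\begin{enumerate}
\item $F$-algebras $A$ and $B$ without simple projective modules, such that $A/\rad A$ and $B/\rad B$ are products of copies of $F$;
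\item Nakayama automorphisms $\alpha$ and $\beta$ of Frobenius forms on $A$ and $B$;
\item a bimodule ${}_AM_B$ which is part of a stable equivalence of Morita type;
\item a linear automorphism $\theta$ of $M$ satisfying~\eqref{eq:theta}.
\end{enumerate}
\end{definition}

A Nakayama datum remains one after an extension of the ground field, with the same Nakayama permutations.

\begin{proposition}\label{prop:finite}
Let $A_0$ and $B_0$ be stably equivalent self-injective $\Bbbk$-algebras, where $A_0$ is basic and has no simple projective modules.
If $\operatorname{char}\Bbbk=0$, let $p$ be any sufficiently large prime; otherwise let $p=\operatorname{char}\Bbbk$.
Then there is a Nakayama datum $(A,B,M;\alpha,\beta,\theta)$ over a finite field of characteristic $p$ such that
\begin{enumerate}
\item $n(A)=n(A_0)$ and $n(B)=n(B_0)$;
\item $A$ and $A_0$ have the same Nakayama permutation;
\item if $A_0$ has a diagonalisable Nakayama automorphism, then $\alpha$ has order prime to $p$.
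\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bimodule} and Lemma~\ref{lem:morita}, there is a Nakayama datum over $\Bbbk$ whose algebras are $A_0$ and $H$, with $n(H)=n(B_0)$.
The Nakayama automorphism of $A_0$ can be prescribed, and we take it to be diagonalisable if possible.

For each of the two algebras, choose a basis consisting of a complete set of primitive orthogonal idempotents $e_i$ and bases of the radicals of the corresponding projective modules.
Choose bases of the bimodules $M,N,P,Q$ in the stable equivalence of Morita type.
Let $\mathcal O\subseteq\Bbbk$ be a finitely generated subring containing the following elements.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The structure constants of these algebras and bimodules.
\item The coefficients of the Frobenius forms, of the two Nakayama automorphisms and of $\theta$, together with the inverses of the Gram determinants and of the determinants of these three maps.
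\item The coefficients of maps exhibiting $M$ and $N$ as summands of free modules on each side, and $P$ and $Q$ as summands of free bimodules.
\item The coefficients of the bilinear maps inducing $M\otimes_HN\cong A_0\oplus P$ and $N\otimes_{A_0}M\cong H\oplus Q$.
\item In the diagonalisable case, the eigenvalues, and the entries of a diagonalising matrix and of its inverse.
\end{enumerate}
All the data are then defined over $\mathcal O$.
The maps in (iv) induce maps of finitely generated $\mathcal O$-modules which become isomorphisms over $\Bbbk$.
After inverting one nonzero element, we may assume that they are isomorphisms over $\mathcal O$.

If $\operatorname{char}\Bbbk=0$, only finitely many primes are invertible in $\mathcal O$.
So in either case $\mathcal O$ has a maximal ideal containing $p$, and its residue field $F$ is finite.
Reduce the data modulo this ideal.
In each algebra, the basis elements other than the $e_i$ still span a nilpotent ideal, whose quotient is a product of copies of $F$.
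The projective modules associated with the $e_i$ keep their dimensions, so none becomes simple.
Hence we obtain a Nakayama datum over $F$ satisfying~(1).
The permutation matrix by which the Nakayama automorphism acts modulo the radical is unchanged, which gives~(2).
A diagonalisable automorphism over $F$ has order dividing $|F^\times|$, which gives~(3).
\end{proof}

\subsection{The symmetric algebras attached to a datum}

Fix a Nakayama datum $(A,B,M;\alpha,\beta,\theta)$ over a field $K$, and suppose that
\[
\alpha^m=1,\qquad\beta^m=1,\qquad\theta^m=1
\]
for some $m\geq1$.
Such an $m$ always exists if the datum is defined over a finite subfield.
For $\gamma\in K^\times$, put
\[
A_\gamma=\bigoplus_{i=0}^{m-1}At^i,\qquad ta=\alpha(a)t\quad(a\in A),\qquad t^m=\gamma.
\]
This is the quotient of the skew polynomial ring $A[t;\alpha]$ by the central element $t^m-\gamma$.
Define $B_\gamma$ in the same way, using $\beta$.
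We call $\gamma$ \defn{admissible} if the polynomial $u^s-\gamma\in K[u]$ has no repeated irreducible factor for any divisor $s$ of $m$.
Note that these factors are allowed to be inseparable.

\begin{lemma}\label{lem:crossed}
The algebra $A_\gamma$ is symmetric.
If $\gamma$ is admissible, then the following hold.
\begin{enumerate}
\item An $A_\gamma$-module is projective if and only if its restriction to $A$ is projective.
\item We have
\[
n(A_\gamma)=\sum_O\#\bigl\{\text{monic irreducible factors of }u^{m/|O|}-\gamma\text{ in }K[u]\bigr\},
\]
where $O$ runs over the Nakayama orbits of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be a Frobenius form with Nakayama automorphism $\alpha$.
Define a linear form $\tau$ on $A_\gamma$ by $\tau(at)=\lambda(a)$ and $\tau(at^i)=0$ for $i\not\equiv1\pmod m$.
For $a,b\in A$ and $i\in\mathbb Z$, we have
\[
\tau(at^i\cdot bt^{1-i})=\lambda\bigl(a\,\alpha^i(b)\bigr)
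=\lambda\bigl(\alpha^i(b)\,\alpha(a)\bigr)
=\lambda\bigl(b\,\alpha^{1-i}(a)\bigr)
=\tau(bt^{1-i}\cdot at^i),
\]
where the third equality uses $\lambda\alpha=\lambda$.
Thus $\tau$ pairs $At^i$ with $At^{1-i}$ symmetrically and nondegenerately, and it vanishes on all other products of components.
So $A_\gamma$ is symmetric.

Put $J=\rad A$.
Then $JA_\gamma=A_\gamma J$ is a nilpotent ideal, and $A_\gamma/JA_\gamma$ is a product of algebras indexed by the Nakayama orbits.
For an orbit of length $d$, conjugation by $t$ permutes the $d$ corresponding idempotents cyclically, and the corner algebra at one of them is generated over $K$ by $t^d$.
Hence
\[
A_\gamma/JA_\gamma\cong\prod_O\mathrm{Mat}_{|O|}\Bigl(K[u]\big/\bigl(u^{m/|O|}-\gamma\bigr)\Bigr).
\]
If $\gamma$ is admissible, this algebra is semisimple, so $JA_\gamma=\rad A_\gamma$.

Since $A_\gamma$ is free over $A$ on both sides, every $A_\gamma$-module $X$ satisfies
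\[
\Tor_1^{A_\gamma}(A_\gamma/\rad A_\gamma,X)\cong\Tor_1^A(A/J,X).
\]
This proves~(1).
A simple $A_\gamma$-module is semisimple over $A$, and $A$ has no simple projective modules.
So no simple $A_\gamma$-module is projective, and (2) follows from the description of the semisimple quotient.
\end{proof}

\begin{proposition}\label{prop:lift}
If $\gamma$ is admissible, then the symmetric algebras $A_\gamma$ and $B_\gamma$ are stably equivalent.
The equivalence is induced by a bimodule which is projective on both sides, and it is of Morita type if $K$ is perfect.
\end{proposition}

\begin{proof}
For a $B_\gamma$-module $Y$ and an $A_\gamma$-module $X$, put
\[
\begin{aligned}
G(Y)&=M\otimes_BY,&\qquad t(x\otimes y)&=\theta(x)\otimes ty,\\
G'(X)&=\Hom_A(M,X),&(tf)(x)&=t\,f\bigl(\theta^{-1}(x)\bigr).
\end{aligned}
\]
By~\eqref{eq:theta}, these operators are well defined and satisfy $ta=\alpha(a)t$ and $tb=\beta(b)t$, respectively.
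Since $\theta^m=1$, they also satisfy $t^m=\gamma$.
We therefore have exact functors
\[
G:\md B_\gamma\longrightarrow\md A_\gamma,\qquad G':\md A_\gamma\longrightarrow\md B_\gamma.
\]
The functors $M\otimes_B-$ and $\Hom_A(M,-)$ between $\md B$ and $\md A$ preserve projectives.
By Lemma~\ref{lem:crossed}(1), so do $G$ and $G'$.

The usual unit and counit
\[
\eta_Y:Y\longrightarrow G'G(Y),\qquad\varepsilon_X:GG'(X)\longrightarrow X
\]
commute with $t$.
Indeed,
\[
(t\,\eta_Y(y))(x)=t\bigl(\theta^{-1}(x)\otimes y\bigr)=x\otimes ty,
\qquad
\varepsilon_X\bigl(\theta(x)\otimes tf\bigr)=t\,f(x).
\]
As $M\otimes_B-$ induces a stable equivalence, the restriction of $\eta_Y$ to $B$ is invertible in $\smod B$.
Restriction $\smod B_\gamma\to\smod B$ is a triangle functor, so the cone of $\eta_Y$ is projective over $B$.
By Lemma~\ref{lem:crossed}(1), this cone is projective over $B_\gamma$.
Thus $\eta_Y$ is invertible in $\smod B_\gamma$.
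In the same way, $\varepsilon_X$ is invertible in $\smod A_\gamma$.
Hence $G$ and $G'$ induce mutually inverse stable equivalences.

Since $G$ is exact and preserves projectives, it is given by the bimodule $G(B_\gamma)$, which is projective on both sides.
The last assertion follows from Lemma~\ref{lem:morita}(1).
\end{proof}

\subsection{Counting the Nakayama orbits}

We now show that the numbers $n(A_\gamma)$, for suitable $\gamma$, recover enough information about $n(A)$.
For a prime $p$ and a positive integer $d$, let $d'$ be the largest divisor of $d$ which is prime to $p$.

\begin{proposition}\label{prop:count}
Let $(A,B,M;\alpha,\beta,\theta)$ be a Nakayama datum over a finite field $F$ of characteristic $p$, and let $m$ be a common multiple of the orders of $\alpha$, $\beta$ and $\theta$.
Suppose that $m'$ divides $|F^\times|$.
Choose $K$ and $c$ in one of the following ways:
\begin{enumerate}[label=\textup{(\alph*)}]
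\item $K=F(c)$, where $c$ is an indeterminate;
\item $K=F$ and $c$ is a generator of $F^\times$, provided that $p\nmid m$.
\end{enumerate}
Extend the datum to $K$.
Then $c^e$ is admissible for every divisor $e$ of $m'$.
If
\[
n(A_{c^e})=n(B_{c^e})\qquad\text{for all }e\mid m',
\]
then $\sum_O|O|'$ takes the same value for $A$ and for $B$, where $O$ runs over the Nakayama orbits.
\end{proposition}

\begin{proof}
Let $s\mid m$ and $e\mid m'$, and put $g=\gcd(e,s)$.
We claim that $u^s-c^e$ is a product of $g$ distinct monic irreducible polynomials over $K$.

In case~(a), the field $F$ contains $g$ distinct $g$-th roots of unity, and
\[
u^s-c^e=\prod_{\zeta^g=1}\bigl(u^{s/g}-\zeta c^{e/g}\bigr).
\]
Extend the $c$-adic valuation to an algebraic closure of $K$.
A root of any factor has valuation $e/s$, whose denominator in lowest terms is $s/g$.
So the root has degree at least $s/g$ over $K$, and the factors are irreducible.

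In case~(b), the polynomial is separable.
Put $q=|F|$.
Each root $y$ satisfies $y^q=\xi y$, where $\xi=c^{e(q-1)/s}\in F^\times$ has order $s/g$.
Thus every Frobenius orbit on the $s$ roots has length $s/g$, and there are $g$ such orbits.
This proves the claim, and in particular that $c^e$ is admissible.

For $f\mid m'$, let $a_f$ be the number of Nakayama orbits $O$ of $A$ with $|O|'=m'/f$.
For such an orbit, $\gcd(e,m/|O|)=\gcd(e,f)$.
Writing $\varphi$ for Euler's function, we obtain from Lemma~\ref{lem:crossed}(2) that
\begin{equation}\label{eq:count}
n(A_{c^e})=\sum_{f\mid m'}a_f\gcd(e,f)=\sum_{h\mid e}\varphi(h)\sum_{h\mid f\mid m'}a_f.
\end{equation}
By induction on $e$, the numbers $n(A_{c^e})$ determine the inner sums for all $h\mid m'$.
By descending induction on $h$, these sums determine all the $a_f$.
The same formula holds for $B$.
Hence the numbers $a_f$ agree for the two algebras, and so does $\sum_O|O|'=\sum_fa_f\,m'/f$.
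\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:MV}, there are stably equivalent self-injective $\Bbbk$-algebras $A_0$ and $B_0$ with $n(A_0)>n(B_0)$.
We may assume that $A_0$ is basic and has no simple projective modules.
For every sufficiently large prime $p>n(A_0)$, Proposition~\ref{prop:finite} gives a Nakayama datum $(A,B,M;\alpha,\beta,\theta)$ over a finite field $\FF_q$ of characteristic $p$ with
\[
p>n(A)>n(B).
\]
Let $m$ be a common multiple of the orders of $\alpha$, $\beta$ and $\theta$.
After a finite field extension, we may assume that $m'\mid q-1$.

Every Nakayama orbit of $A$ or $B$ has length less than $p$.
Therefore $\sum_O|O|'$ equals $n(A)$ for the first algebra and $n(B)$ for the second.
By Proposition~\ref{prop:count}, applied over $K=\FF_q(c)$, there is a divisor $e$ of $m'$ such that $c^e$ is admissible and
\[
n(A_{c^e})\neq n(B_{c^e}).
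\]
By Proposition~\ref{prop:lift}, the algebras $\wt A=A_{c^e}$ and $\wt B=B_{c^e}$ have all the required properties.
\end{proof}

\section{Consequences for stable equivalences}\label{sec:consequences}

In this section, $\Bbbk$ has arbitrary characteristic.
We may remove semisimple blocks from the algebras under consideration, as this does not affect the hypotheses or the conclusions.

\begin{corollary}\label{cor:positive}
Let $p=\operatorname{char}\Bbbk>0$, and suppose that the Auslander--Reiten conjecture holds for symmetric algebras over $\FF_q(c)$ for all powers $q$ of $p$.
Let $A_0$ and $B_0$ be stably equivalent basic self-injective $\Bbbk$-algebras.
If the Nakayama permutation of $A_0$ has order prime to $p$, then $n(A_0)\leq n(B_0)$.
If both Nakayama permutations have order prime to $p$, then $n(A_0)=n(B_0)$.
\end{corollary}

\begin{proof}
Take the datum of Proposition~\ref{prop:finite}, and enlarge its ground field so that case~(a) of Proposition~\ref{prop:count} applies.
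By the hypothesis and Proposition~\ref{prop:lift}, we have $n(A_{c^e})=n(B_{c^e})$ for all $e\mid m'$.
Hence $\sum_O|O|'$ agrees for $A$ and $B$.
This sum equals $n(A_0)$ for $A$, and is at most $n(B_0)$ for $B$.
The last assertion follows by exchanging $A_0$ and $B_0$.
\end{proof}

When a Nakayama automorphism is diagonalisable, the indeterminate $c$ is not needed.
The next corollary applies, in particular, when $A_0$ is symmetric or has a Nakayama automorphism of finite order invertible in $\Bbbk$.

\begin{corollary}\label{cor:diagonal}
Suppose that the Auslander--Reiten conjecture holds for stable equivalences of Morita type between symmetric algebras over finite fields.
Let $A_0$ be a basic self-injective $\Bbbk$-algebra with a diagonalisable Nakayama automorphism.
Then $n(A_0)=n(B_0)$ for every self-injective $\Bbbk$-algebra $B_0$ which is stably equivalent to $A_0$.
\end{corollary}

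\begin{proof}
Proposition~\ref{prop:finite} gives a datum $(A,B,M;\alpha,\beta,\theta)$ over a finite field $F$ of characteristic $p$, in which $\alpha$ has order prime to $p$.
We first arrange the same for $\beta$ and $\theta$.

Decompose the element $(\alpha,\beta,\theta)$ of the finite group $\Aut(A)\times\Aut(B)\times\mathrm{GL}(M)$ into its $p$-part $(1,\beta_1,\theta_1)$ and its $p'$-part $(\alpha,\beta_2,\theta_2)$.
Both parts are powers of $(\alpha,\beta,\theta)$, so both satisfy the identity~\eqref{eq:theta}.
In particular, $\theta_1$ is a bimodule isomorphism $M\cong M_{\beta_1}$.
Tensoring with the second bimodule $N$ of the stable equivalence gives
\[
B\oplus Q\cong B_{\beta_1}\oplus Q_{\beta_1},
\]
where $Q$ is a projective bimodule and the subscript denotes the twisted right action.
Since $B$ has no simple projective modules, the bimodule $B$ has no nonzero projective summand.
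Hence $B\cong B_{\beta_1}$, so $\beta_1$ is inner.
It follows that $\beta_2=\beta_1^{-1}\beta$ is again a Nakayama automorphism of $B$.
Thus $(A,B,M;\alpha,\beta_2,\theta_2)$ is a Nakayama datum, for which $m$ can be chosen prime to $p$.

Enlarge $F$ so that $m$ divides $|F^\times|$, and use case~(b) of Proposition~\ref{prop:count}.
By Proposition~\ref{prop:lift}, the symmetric $F$-algebras $A_{c^e}$ and $B_{c^e}$ are stably equivalent of Morita type for every $e\mid m$.
By hypothesis, they have equally many non-projective simple modules.
All Nakayama orbits of $A$ and $B$ have length dividing $m$, hence prime to $p$.
So Proposition~\ref{prop:count} gives $n(A)=n(B)$.
\end{proof}

\begin{remark}
Formula~\eqref{eq:count} does not distinguish a Nakayama orbit of length $d$ from one of length $pd$.
This is the reason for the hypothesis on the Nakayama permutations in Corollary~\ref{cor:positive}, which we do not know how to remove.
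The problem does not arise in characteristic zero, where $p$ can be chosen large.
The order of the Nakayama \emph{automorphism}, however, may be divisible by $p$ after every specialisation, as happens when it has a nontrivial unipotent part.
No element of a perfect field of characteristic $p$ is then admissible, which is why Theorem~\ref{thm:main} involves the fields $\FF_q(c)$.
\end{remark}

\begin{thebibliography}{KLZ12}

\bibitem[AZ17]{AZ}
M.~Antipov and A.~Zvonareva.
On stably biserial algebras and the Auslander--Reiten conjecture for special biserial algebras.
arXiv:1711.05021.

\bibitem[ARS95]{ARS}
M.~Auslander, I.~Reiten and S.~O.~Smal\o.
\emph{Representation Theory of Artin Algebras}.
Cambridge University Press, 1995.

\bibitem[CKL15]{CKL}
A.~Chan, S.~Koenig and Y.~Liu.
Simple-minded systems, configurations and mutations for representation-finite self-injective algebras.
\emph{J. Pure Appl. Algebra} 219 (2015).

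\bibitem[CX26a]{CX1}
P.~Chen and B.~Xing.
Stable equivalence of quadratic monomial algebras.
arXiv:2611.05889.

\bibitem[CX26b]{CX2}
P.~Chen and B.~Xing.
A characterisation of almost gentle algebras.
arXiv:2611.20135.

\bibitem[DM07]{DM}
A.~Dugas and R.~Mart\'inez-Villa.
A note on stable equivalences of Morita type.
\emph{J. Pure Appl. Algebra} 208 (2007).

\bibitem[Eri03]{Eri}
E.~Eriksen.
An introduction to noncommutative deformations of modules.
arXiv:math/0303166.

\bibitem[GP18]{GP}
S.~Giovannini and A.~Pasquali.
Skew group algebras of Jacobian algebras.
arXiv:1805.04041.

\bibitem[KL12]{KL}
S.~Koenig and Y.~Liu.
Simple-minded systems in stable module categories.
\emph{Q. J. Math.} 63 (2012).

\bibitem[KLZ12]{KLZ}
S.~Koenig, Y.~Liu and G.~Zhou.
Transfer maps in Hochschild (co)homology and applications to stable and derived class invariants and the Auslander--Reiten conjecture.
\emph{Trans. Amer. Math. Soc.} 364 (2012).

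\bibitem[Lau02]{Lau}
O.~A.~Laudal.
Noncommutative deformations of modules.
\emph{Homology Homotopy Appl.} 4 (2002).

\bibitem[LZZ12]{LZZ12}
Y.~Liu, G.~Zhou and A.~Zimmermann.
Higman ideal, stable Hochschild homology and Auslander--Reiten conjecture.
\emph{Math. Z.} 270 (2012).

\bibitem[LZZ17]{LZZ17}
Y.~Liu, G.~Zhou and A.~Zimmermann.
Two questions on stable equivalences of Morita type.
arXiv:1409.1821.

\bibitem[Mar80]{Mar80}
R.~Mart\'inez-Villa.
Algebras stably equivalent to $l$-hereditary.
In \emph{Representation Theory II}, Lecture Notes in Math. 832, Springer, 1980.

\bibitem[Mar85]{Mar85}
R.~Mart\'inez-Villa.
The stable equivalence for algebras of finite representation type.
\emph{Comm. Algebra} 13 (1985).

\bibitem[Mar90]{Mar90}
R.~Mart\'inez-Villa.
Properties that are left invariant under stable equivalence.
\emph{Comm. Algebra} 18 (1990).

\bibitem[Ric98]{Ric}
J.~Rickard.
Some recent advances in modular representation theory.
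In \emph{Algebras and Modules I}, CMS Conf. Proc. 23, 1998.

\bibitem[RR17]{RR}
J.~Rickard and R.~Rouquier.
Stable categories and reconstruction.
\emph{J. Algebra} 475 (2017).

\bibitem[Rou06]{Rou}
R.~Rouquier.
Derived equivalences and finite dimensional algebras.
In \emph{Proceedings of the International Congress of Mathematicians}, Vol.~II, 2006.

\bibitem[VZ15]{VZ}
Y.~Volkov and A.~Zvonareva.
On standard derived equivalences of orbit categories.
arXiv:1501.00709.

\end{thebibliography}
\end{document}
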